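# Arakelov Green functions near stable curves: uniform expansions without tameness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We expand the Arakelov Green function of a Riemann surface close to an arbitrary stable curve, to all orders and uniformly in both points. The terms are computed from the plumbing parameters $t_e$, the components of the stable curve and its metric graph. The first approximation has error at most $C\sum_e|t_e|$, with $C$ independent of the curve and of its genus, and this bound is optimal. We deduce a closed formula for the constant term of every degeneration. We also obtain a layered expansion near every hybrid curve. Unlike the expansion of Amini and Nicolussi, it needs no tameness hypothesis, has explicit coefficients, and comes with a rate.

## 1. Introduction

Let $S$ be a compact Riemann surface of genus $g\ge1$. Let $\omega_1,\dots,\omega_g$ be holomorphic one-forms, orthonormal for $\frac i2\int\omega\wedge\bar\omega'$. Put
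$$\mu_S=\frac{i}{2g}\sum_j\omega_j\wedge\bar\omega_j,\qquad \Delta=\frac1{\pi i}\partial\bar\partial .$$
The Green function of a smooth probability measure $\nu$ is the symmetric kernel $H$ with $\Delta H(x,\cdot)=\delta_x-\nu$ and $\int H(x,\cdot)\,d\nu=0$. For $\nu=\mu_S$ it is the Arakelov Green function $\mathrm g_S$.

For surfaces $S_t$ approaching a hybrid curve, Amini and Nicolussi [AN22, §18.2] proved an expansion
$$\mathrm g_{S_t}=\sum_{j=1}^rL_j\,\hat{\mathrm g}_{t,j}+\hat{\mathrm g}_{t,\mathbb C}-\varepsilon_\pi+o(1),\tag{1.1}$$
where $L_1\gg\dots\gg L_r\gg1$ are the scales of the necks. Their theorem assumes tame convergence, that is, $L_{j+1}^2/L_j\to0$, and it gives no rate. Moreover, its coefficients are defined through the canonical measure of $S_t$ itself and are identified only up to $o(1)$. After multiplication by $L_j$, this uncertainty can be unbounded.

**Question 1.1.** Can $\mathrm g_{S_t}$ be computed from the limit curve and the plumbing parameters in a full neighborhood of a boundary point? How small is the error?

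We answer this question in three theorems.

### 1.1. Plumbing

Let $S_0$ be a singular stable curve of genus $g\ge2$ with dual graph $(V,E)$. Its normalization is $\widetilde S=\bigsqcup_v C_v$, with $C_v$ of genus $g_v$. An edge is a pair $e=\{h,\bar h\}$ of half-edges, and each $h$ gives a point $p_h\in C_{v(h)}$.

Fix $R>1$. Choose coordinates $z_h$ centered at $p_h$ that map pairwise disjoint neighborhoods onto $\{|z|<R\}$. Write $U_h(r)=\{|z_h|<r\}$ and $U_h=U_h(1)$. For
$$0<|t_e|\le1/R\qquad(e\in E),$$
remove the discs $|z_h|\le|t_e|/R$ and glue by $z_hz_{\bar h}=t_e$. The resulting surface is
$$S_t=Y\sqcup\bigsqcup_eW_e,\qquad Y=\widetilde S\setminus\bigcup_hU_h,\qquad W_e=\{|z_h|<1,\ |z_{\bar h}|<1\}.$$
We call the $W_e$ *necks* and the circles $|z_h|=1$ *seams*. A point $x\in W_e$ has two representatives $x_h\in U_h$ and $x_{\bar h}\in U_{\bar h}$. Put $\mathrm g_t=\mathrm g_{S_t}$, $\mu_t=\mu_{S_t}$, and
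$$s_h=-\log|z_h|,\qquad \ell_e=-\log|t_e|,\qquad \tau=\max_e|t_e|,\qquad \sigma=\sum_e|t_e|.$$
If the pointed components also vary, these surfaces cover the smooth curves near $S_0$ [HK14]. Any plumbing of disjoint unit discs with $\tau<1$ takes the above form after rescaling the coordinates by $R=\tau^{-1/3}$.

### 1.2. The kernel of the metrized complex

Let $\Gamma$ be the dual graph with edge lengths $\ell_e$. Let $\mu_\Gamma$ and $\mathrm g_\Gamma$ be Zhang's canonical measure and Green function (see §2.2). Define $x\mapsto\bar x$ from $S_t$ to $\Gamma$ by sending $Y\cap C_v$ to $v$, and $x\in W_e$ to the point of $e$ at distance $s_h(x)$ along $h$.

For $u\in\Gamma$, let $j_h(u)$ be the outgoing slope of $\mathrm g_\Gamma(u,\cdot)$ at $v(h)$ along $h$. Define real divisors on $\widetilde S$ by
$$J_u=\sum_hj_h(u)\,p_h,\qquad D_x=\begin{cases}x+J_{\bar x},&x\in Y,\\ (x_h-p_h)+(x_{\bar h}-p_{\bar h})+J_{\bar x},&x\in W_e.\end{cases}$$
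The degree of $D_x$ on $C_v$ is $g_v/g$ for every $x$.

Let $\mu_v=\mu_{C_v}$ if $g_v>0$, and let $\mu_v$ be any smooth probability measure otherwise. Let $G$ be the Green function of $\mu_v$ on $C_v\times C_v$, and zero between different components. Set
$$\langle x,y\rangle=\begin{cases}G(x,y)+\log|z_h(x)-z_h(y)|,&x,y\text{ in the same }U_h,\\ G(x,y),&\text{otherwise.}\end{cases}$$
This kernel is smooth on $U_h\times U_h$. All kernels are extended bilinearly to divisors and measures.

For a cycle $\gamma\in H_1(\Gamma,\mathbb R)$ with outgoing values $\gamma(h)=-\gamma(\bar h)$, put $P_\gamma=\sum_h\gamma(h)p_h$. Write $(\gamma,\gamma')_\ell=\sum_e\ell_e\gamma(e)\gamma'(e)$. Given a basis $(\gamma_i)$ of cycles, define
$$M_{ij}=(\gamma_i,\gamma_j)_\ell+\langle P_{\gamma_i},P_{\gamma_j}\rangle,\qquad w_i(D)=\langle P_{\gamma_i},D\rangle,$$
$$[D,D']=\langle D,D'\rangle-w(D)^{\mathsf T}M^{-1}w(D').$$
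The matrix $M$ is positive definite (see §3.1).

Finally, put $\varepsilon(x,y)=-\log|1-z_h(y)/z_h(x)|$ if $x,y\in W_e$ and $|z_h(y)|\le|z_h(x)|$. Extend this symmetrically, and by zero if $x,y$ do not lie in a common neck. The kernel of the metrized complex is
$$k(x,y)=\mathrm g_\Gamma(\bar x,\bar y)+\varepsilon(x,y)+[D_x,D_y].$$

### 1.3. The uniform expansion

Fix a smooth probability measure $\nu$ on $\widetilde S$ that vanishes on the discs $U_h(R^{3/4})$. Fix also a smooth conformal metric $\rho$ on $\widetilde S\setminus\{p_h\}_h$ that equals $|dz_h/z_h|$ on these discs. Both descend to every $S_t$. Let $K$ be $-\frac1{2\pi}$ times the curvature form of $\rho$. Its mass on $C_v$ is $K_v=2g_v-2+\deg v$.

For a kernel $F$ with a logarithmic pole on the diagonal, write
$$F(x,x)=\lim_{y\to x}\bigl(F(x,y)+\log d_\rho(x,y)\bigr),\qquad \Xi[F](x)=F(x,x)+F(x,K),$$
$$\operatorname{Ar}[F](x,y)=F(x,y)+a(x)+a(y)-2\!\int a\,d\nu+\mathcal E(a),\qquad a=-\frac{\Xi[F]}{2g}.\tag{1.2}$$
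Here $\mathcal E(a)=\frac1{2\pi}\int|\nabla a|^2$, computed off the seams. Put
$$H_0(x,y)=k(\delta_x-\nu,\delta_y-\nu),\qquad H_N(x,y)=H_0(x,y)+\sum_{n<N}\bigl(\xi_x,T(AT)^n\xi_y\bigr).$$
The vectors $\xi_x$ and the operator $A$ are restrictions of $[\cdot,\cdot]$ to the discs $U_h$, and $T$ is the substitution $z\mapsto t_e\bar z$ across each node. They are defined in §3.2.

**Theorem 1.2 (Uniform expansion).** *There is a constant $C$, depending only on $R$, such that the following holds for every genus, every $S_0$, and all coordinates and parameters as above.*

1. *For all $N\ge0$ and all $x\ne y$ in $S_t$,*
$$\bigl|\mathrm g_t(x,y)-\operatorname{Ar}[H_N](x,y)\bigr|\le C\,\tau^N\sum_e|t_e|.$$
2. *Let $\mathrm g_\Sigma$ be $\operatorname{Ar}[H_0]$ with the energy replaced by its regularization (5.4). For $x,y\in Y$, the value $\mathrm g_\Sigma(x,y)$ is a rational function of the lengths $\ell_e$ alone. For all $x\ne y$ in $S_t$,*
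$$|\mathrm g_t(x,y)-\mathrm g_\Sigma(x,y)|\le C\sum_e|t_e|.$$
3. *The bound in (2) is optimal. There are $c,\tau_0>0$ depending only on $R$, and in each genus a stable curve with $g-1$ nodes and a choice of coordinates, such that for any prescribed moduli $|t_e|\le\tau_0$, suitable arguments of the $t_e$ give $\sup|\mathrm g_t-\mathrm g_\Sigma|\ge c\sum_e|t_e|$.*

No power of any $\ell_e$ occurs in the error. This matters because the largest $\ell_e$ can exceed every power of $1/\tau$. The estimates pass to the diagonal, so they also describe the Arakelov metric.

### 1.4. The constant term

Put $\theta_h(u)=j_h(u)-j_h(v(h))$. When a unit current flows from $u$ to $v(h)$, this is the part that arrives through $h$. Define
$$b_0(u)=\frac1{4g}\sum_{v(h)=v(h')}\theta_h(u)\,\theta_{h'}(u)\,\langle p_h-p_{h'},p_h-p_{h'}\rangle,\qquad b=b_0-\int b_0\,d\mu_\Gamma,$$
where the sum runs over ordered pairs of half-edges.

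**Theorem 1.3 (Constant term).** *Uniformly for $x\ne y$ in $S_t$,*
$$\mathrm g_t(x,y)=\mathrm g_\Gamma(\bar x,\bar y)+\varepsilon(x,y)+\langle D_x,D_y\rangle+b(\bar x)+b(\bar y)+O\Bigl(\frac1{\min_e\ell_e}\Bigr).$$
*Here the implied constant depends on $S_0$ and the coordinates, and is locally bounded in smooth families of these data. The rate cannot be improved if $\Gamma$ has a cycle.*

Take for example one non-separating node with branches $p,q$. Then $J_v=-\frac1{2g}(p+q)$ and $b(v)=-\frac1{12g^2}\langle p-q,p-q\rangle$. For $x,y\in Y$ we get
$$\mathrm g_t(x,y)=\frac{\ell+\langle p,p\rangle+\langle q,q\rangle}{12g^2}+G(x,y)-\frac{G(x+y,p+q)}{2g}+\frac{5\,G(p,q)}{6g^2}+O(1/\ell).$$
This agrees with Wentworth's formula [Wen91, Theorem 7.2], which is stated with the opposite sign convention.

### 1.5. The layered expansion

A hybrid curve $\mathbf s$ over $S_0$ consists of an ordered partition $(\pi_1,\dots,\pi_r)$ of $E$ and positive lengths $l^0_e$ summing to one on each $\pi_j$. Its $j$-th graded minor is obtained by deleting the earlier layers and contracting the later ones. Put $L_j=\sum_{e\in\pi_j}\ell_e$ and $l_e=\ell_e/L_j$ for $e\in\pi_j$. Convergence $t\to\mathbf s$ in the hybrid topology means that $L_r\to\infty$ and
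$$d(t,\mathbf s):=|l-l^0|+\sum_{j<r}L_{j+1}/L_j\to0.$$

We identify the graphs $\Gamma$ for different lengths by rescaling the edges. Let $i_u(e,\lambda)$ be the slope of $\mathrm g_\Gamma(u,\cdot)$, with respect to arc length in $\Gamma$, at relative position $\lambda\in(0,1)$ of the oriented edge $e$. Set
$$\mathrm g_j(u,u')=\sum_{e\in\pi_j}l_e\int_0^1i_u(e,\lambda)\,i_{u'}(e,\lambda)\,d\lambda .$$

**Theorem 1.4 (Layered expansion without tameness).** *Let $t\to\mathbf s$ in the hybrid topology.*

1. *Uniformly in $x\neq y$,*
$$\mathrm g_t(x,y)=\sum_{j=1}^rL_j\,\mathrm g_j(\bar x,\bar y)+\langle D_x,D_y\rangle+\varepsilon(x,y)+b(\bar x)+b(\bar y)+O(1/L_r).$$
2. *The functions $i_u$, $J_u$, $\mathrm g_j$ and $b$ converge uniformly, with error $O(d(t,\mathbf s))$, to limits that depend only on $\mathbf s$. The measure $\mu_\Gamma$ has a limit $\mu_{\mathbf s}$. The limit of $i_u$ is the unique current with source $\delta_u-\mu_{\mathbf s}$ that is exact on every graded minor.*

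The limits of the $\mathrm g_j$ are the graph components of the canonical hybrid Green function of [AN22]; see Remark 7.1. Example 7.2 shows that (1.1) itself fails without tameness.

### 1.6. Comparison to earlier work

Wentworth [Wen91] found the constant term for one node. For one non-separating node and points away from it, D'Hoker, Green and Pioline [DGP19] found the dependence on the neck length up to exponentially small terms. De Jong [dJ19] identified the leading term with $\mathrm g_\Gamma$ in all one-parameter semistable families. Faltings [Fal21] studied several parameters through degenerations of abelian varieties.

The closest work is [AN22]. On degree-zero divisors in $Y$, the pairing $\mathrm g_\Gamma+\langle\cdot,\cdot\rangle$ is their height pairing on a metrized complex. Our $\varepsilon$ is an untruncated form of their $-\varepsilon_\pi$. Their introduction leaves a correction term undetermined even in one-parameter families, and the function $b$ supplies it.

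The idea of correcting jumps across seams by a convergent series comes from Yamada [Yam80], Grushevsky–Krichever–Norton [GKN17] and Hu–Norton [HN17], who apply it to differentials. Lemma 3.2 is a version of Grunsky's inequality for metrized complexes; for Riemann surfaces see [SS21] and the work of Shirazi discussed there. Uniformity in the genus comes from combining this inequality with the maximum principle on $S_t$.

### 1.7. Basic notations

We write $X\lesssim X'$ if $X\le CX'$ with $C$ depending only on $R$. Note that $1/\ell_e\lesssim1$, and that stability gives $\sigma\le|E|\le3g$. We put $t_h=t_e$ for $h\in e$, and $\mathcal E_X(f,f')=\frac1{2\pi}\int_X\nabla f\cdot\nabla f'$. On annuli, distances and derivatives refer to the flat coordinates $(s_h,\arg z_h)$. Points are taken off the seams, and the results extend to the seams by continuity from $Y$.

## 2. Preliminaries

### 2.1. Green functions on Riemann surfaces

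In this subsection $S$ is any compact connected Riemann surface of genus $g\ge0$. The kernel $H$ is the Green function of a smooth probability measure $\nu$, and $\rho$ is any smooth conformal metric.

**Lemma 2.1.** *We have $\Delta\Xi[H]=2g(\mu_S-\nu)$, read as zero if $g=0$. If $g\ge1$, then $\Xi[\mathrm g_S]$ is constant and $\mathrm g_S=\operatorname{Ar}[H]$.*

*Proof.* Write locally $\omega_j=f_j\,dz$ and $H=-\log|z-z'|+\widetilde H$. The classical formula for the Bergman kernel [SS54], equivalently Arakelov's curvature formula for the diagonal [Ara74], reads
$$\partial_z\partial_{\bar z'}\widetilde H=-\frac\pi2\sum_j f_j(z)\overline{f_j(z')}.$$
It gives $\Delta\bigl(H(x,x)\bigr)=2g\mu_S-2\nu-K$. Adding $\Delta H(\cdot,K)=K-(2g-2)\nu$ proves the first claim, and $\nu=\mu_S$ gives the second.

The function $a=-\Xi[H]/2g$ therefore satisfies $\Delta a=\nu-\mu_S$. Hence $H(x,\mu_S)=\int a\,d\nu-a(x)$ and $\mathcal E(a)=\int a\,d(\nu-\mu_S)$. It follows that $\operatorname{Ar}[H](x,\cdot)$ has Laplacian $\delta_x-\mu_S$ and $\mu_S$-mean zero. ∎

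**Lemma 2.2.** *Let $z\colon U\to\{|z|<1\}$ be a coordinate disc in $S$ centered at $x_0$. Put $\chi=3+\mathbf 1_U/|z|$. In this coordinate,*
$$|\nabla_xH(x_0,y)|\le\chi(y)+\int\chi\,d\nu,\qquad \sum_j|f_j(x_0)|^2\le\frac1\pi.$$

*Proof.* Let $\Psi(y)$ be a derivative of $H(x,y)$ at $x=x_0$ in a unit direction, which we may take to be real. It is harmonic away from $x_0$. On $U$ we have $\Psi=c+\operatorname{Re}\bigl(1/z+\sum_{n\ge1}d_nz^n\bigr)$.

By Green's formula, the energy of $\Psi$ outside $\{|z|<r\}$ is $\frac12\bigl(r^{-2}-\sum n|d_n|^2r^{2n}\bigr)$. So $\sum n|d_n|^2\le1$, and $|\Psi-c|\le1+1/|z|$ for $|z|\le\frac12$. The maximum principle gives $|\Psi-c|\le\chi$ on all of $S$. Since $\int\Psi\,d\nu=0$, the first bound follows.

The second bound is the mean value inequality, applied to a form of norm one that maximizes the value at $x_0$. ∎

### 2.2. Green functions on metric graphs

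Give each spanning tree $\mathcal T$ a probability $\mathbb P(\mathcal T)$ proportional to $\prod_{e\notin\mathcal T}\ell_e$. Then
$$\mu_\Gamma=\frac1g\Bigl(\sum_vg_v\delta_v+\sum_e\mathbb P(e\notin\mathcal T)\frac{ds}{\ell_e}\Bigr).$$
The Laplacian of $f$ is $-f''ds$ minus the sum of the outgoing slopes at each point. We also call it the *source* of the current $f'$. The function $\mathrm g_\Gamma$ is the Green function of $\mu_\Gamma$. Zhang [Zha93, §3] proved that
$$\mathrm g_\Gamma(u,u)+\sum_vK_v\,\mathrm g_\Gamma(v,u)\quad\text{does not depend on }u.\tag{2.1}$$

**Lemma 2.3.**

1. *The slopes $i_u(e,\lambda)$ and $j_h(u)$ are polynomials in the $\mathbb P(\mathcal T)$. Their coefficients are bounded functions of the relative positions and do not depend on the lengths.*
2. *The function $j_h$ is affine on each open edge, and its slopes form a cycle. As $u\to v(h')$ along $h'$, we have $j_h(u)\to j_h(v(h'))+\delta_{hh'}$.*
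3. *We have $\int j_h\,d\mu_\Gamma=0$ and $\sum_vK_v\,j_h(v)=-1-2j_h(v(h))$.*

*Proof.* (1) On each open edge, solve the Poisson equation for $\delta_u-\mu_\Gamma$ with zero boundary values. The slopes of this solution depend only on the measure in relative coordinates. What remains is a source of mass zero on the vertices. By Kirchhoff's theorem [Bol98, Ch. II], its current is the $\mathbb P$-average of the currents with that source supported on the trees $\mathcal T$. Finally, $\mu_\Gamma$ is affine in $\mathbb P$.

(2) On a product of closed edges $e\times e'$, we have
$$\mathrm g_\Gamma(s,s')=-\tfrac12\delta_{ee'}|s-s'|+\text{a polynomial of degree at most }2.\tag{2.2}$$
This shows that $j_h$ is affine and gives its limits. For $h\in e'$, the slope of $j_h$ on $e$ is the coefficient of $ss'$. These coefficients form a cycle because, for $c,c'$ inside $e'$, the function $\mathrm g_\Gamma(\cdot,c)-\mathrm g_\Gamma(\cdot,c')$ has no source at the vertices.

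(3) Differentiate $\int\mathrm g_\Gamma(u,\cdot)\,d\mu_\Gamma(u)=0$ and (2.1) along $h$. By (2.2) and symmetry, the slope of $u\mapsto\mathrm g_\Gamma(u,u)$ there is $2j_h(v(h))+1$. ∎

## 3. The Grunsky operator of a metrized complex

### 3.1. Potentials and their jumps

Green's formula on $Y$ and on the discs gives
$$\langle P_\gamma,P_\gamma\rangle=\mathcal E_Y\bigl(G(\cdot,P_\gamma)\bigr)+\sum_h\mathcal E_{U_h}\bigl(\langle\cdot,P_\gamma\rangle\bigr)\ge0.$$
So $M\ge\bigl((\gamma_i,\gamma_j)_\ell\bigr)>0$.

The functions below are given by one expression on $Y$ and another on $W_e$, and both expressions continue across the seam. The *jump* is the second minus the first, as a function near the seam.

**Lemma 3.1.** *Let $D$ be a signed measure of mass zero on each $C_v$, whose restriction to each $U_h$ has compact support. Let $\gamma=\sum_i(M^{-1}w(D))_i\,\gamma_i$ and $F=\langle\cdot,D-P_\gamma\rangle$. Put $\phi_h=F-F(p_h)=[\,\cdot-p_h,D]$, a harmonic function on $U_h$. Then*
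$$F(P_{\gamma'})=(\gamma',\gamma)_\ell\quad\text{for all cycles }\gamma',\tag{3.1}$$
*and there are constants $c_v$ such that*
$$[D_x,D]=\begin{cases}c_v+G(x,D-P_\gamma),&x\in Y\cap C_v,\\ c_{v(h)}+F(p_h)-\gamma(h)s_h(x)+\phi_h(x_h)+\phi_{\bar h}(x_{\bar h}),&x\in W_e.\end{cases}$$
*In the coordinate $z=z_h$, the jump at the seam of $h$ is*
$$\phi_{\bar h}(t_e/z)+\int_{U_h}\log|z-z_h(q)|\,dD(q).$$

*Proof.* Equation (3.1) restates the definition of $\gamma$, and we have $[D_x,D]=F(D_x)$. Put $\psi(u)=F(J_u)$ and $c_v=\psi(v)$. By Lemma 2.3, $\psi$ is affine on the open edge $e$, with end values $c_{v(h)}+F(p_h)$ and $c_{v(\bar h)}+F(p_{\bar h})$. Its slopes form a cycle $\beta$.

Summing the increments of $\psi$ along a cycle $\gamma'$ gives $(\gamma',\beta)_\ell=-F(P_{\gamma'})$. So $\beta=-\gamma$ by (3.1), which proves the formula for $[D_x,D]$. The jump follows from the identity
$$F=G(\cdot,D-P_\gamma)+\gamma(h)s_h+\int_{U_h}\log|z-z_h(q)|\,dD(q)\quad\text{on }U_h.\qquad∎$$

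### 3.2. The operators

Let $\mathcal H$ be the real Hilbert space of tuples $f=(f_h)$ of harmonic functions on the discs $U_h$, with
$$f_h=\operatorname{Re}\sum_{n\ge1}c_{h,n}z_h^n,\qquad \|f\|^2=\sum_{h,n}n|c_{h,n}|^2=2\sum_h\mathcal E_{U_h}(f_h)<\infty.$$
Identify $U_h$ with the unit disc. The reproducing kernel at $q\in U_h$ is $\kappa_q=-\log|1-z_h\bar q|$, placed in the component $h$. Write $f^*_h(z)=f_h(1/\bar z)$ and $(\Lambda_rf)_h(z)=f_h(rz)$. For $q\in U_h$ and $q'\in U_{h'}$ define
$$\xi_x(q)=[q-p_h,D_x-D_\nu],\qquad \alpha(q,q')=[q-p_h,q'-p_{h'}],$$
$$(Af)(q)=\bigl(\alpha(q,\cdot),f\bigr),\qquad (Tf)_h(z)=f_{\bar h}(t_h\bar z).$$
Here $D_\nu=\int D_y\,d\nu(y)$, and we define $D_K$ and $\xi_K$ in the same way. The kernel $\alpha$ extends to the discs of radius $R$, harmonically in each variable. Both $A$ and $T$ are self-adjoint, and $\|T\|=\tau$. Also $(Tf)_h^*(z)=f_{\bar h}(t_h/z)$.

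Let $\mathcal H^\omega$ consist of the $f$ that are harmonic near the closed discs. By Fourier series, such an $f$ equals $\int\kappa_q\,dm(q)$ for a signed measure $m$ on circles $|z_h|=r<1$. Put $D_f=\sum_h\int_{U_h}(q-p_h)\,dm(q)$. Then
$$V_f(x):=(\xi_x,f)=[D_x-D_\nu,D_f].$$
Lemma 3.1 applies to $D_f$, with $\phi=Af$. It shows that
$$V_f\text{ is harmonic off the seams and has jumps }(TAf-f)^*_h.\tag{3.2}$$

**Lemma 3.2.** *We have $\|A\|\le1$, and $\mathcal E(V_f)\le\|f\|^2$ for $f\in\mathcal H^\omega$. With $N_h(f)=\sup_{|z_h|\le R^{1/4}}|f_h|$, we also have*
$$\sum_hN_h(Af)^2\lesssim\|f\|^2,\qquad |\alpha(q,q')|\lesssim|q|\,|q'|\quad\text{for }|q|,|q'|\le R^{1/2}.$$

*Proof.* Take $D=D_f$ in Lemma 3.1. On $1\le|z_h|<R$, the function $G(\cdot,D_f-P_\gamma)$ equals $F(p_h)-\gamma(h)s_h+(Af)_h+f_h^*$. Let $\mathcal E_r\ge0$ be its energy outside the discs $U_h(r)$, where $1\le r<R$. Green's formula and (3.1) give
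$$\mathcal E_r+\sum_e(\ell_e+2\log r)\gamma(e)^2+\tfrac12\|\Lambda_rAf\|^2=\tfrac12\|\Lambda_{1/r}f\|^2.$$
For $r=1$ this gives $\|A\|\le1$ and
$$\mathcal E(V_f)\le\mathcal E_1+(\gamma,\gamma)_\ell+\|Af\|^2\le\|f\|^2.$$
For $r=R^{3/4}$ it gives $\|\Lambda_rAf\|\le\|f\|$ and $\|\Lambda_rA\Lambda_r\|\le1$. The latter implies $|\alpha(rq,rq')|\le\|\kappa_q\|\|\kappa_{q'}\|$. Since $\|\kappa_q\|^2=-\log(1-|q|^2)$, the remaining two bounds follow. ∎

## 4. An exact formula

From now on, $H$ is the Green function of $\nu$ on $S_t$. Put $B=\sum_{n\ge0}T(AT)^n$. The series converges because $\|AT\|\le\tau<1$.

**Theorem 4.1.** *We have $H(x,y)=H_0(x,y)+(\xi_x,B\xi_y)$ and $\mathrm g_t=\operatorname{Ar}[H]$.*

*Proof.* Fix $y$ and put $D=D_y-D_\nu$. Let $\bar\nu$ be the image of $\nu$ on $\Gamma$. Up to a constant,
$$H_0(x,y)=\mathrm g_\Gamma(\bar x,\delta_{\bar y}-\bar\nu)+\varepsilon(x,y)+[D_x,D].$$
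If $y$ lies in a neck, then on that neck $\Delta\varepsilon(\cdot,y)$ is $\delta_y$ minus the uniform measure on the circle through $y$. The graph term has this uniform measure as its Laplacian there. So Lemma 3.1 gives $\Delta H_0(\cdot,y)=\delta_y-\nu$ off the seams, wherever $y$ lies.

Let $c$ be the coefficient of $p_h$ in $J_{\bar y}-D_\nu$. Near the seam of $h$,
$$\int_{U_h}\log|z-z_h(q)|\,dD(q)=-c\,s_h-\varepsilon(\cdot,y),$$
with $\varepsilon$ continued from the neck. This cancels the jumps of the first two terms. Hence $H_0(\cdot,y)$ has jumps $(T\xi_y)^*_h$.

The vector $f=B\xi_y$ satisfies $f=T(\xi_y+Af)$, so it lies in $\mathcal H^\omega$. By (3.2), the function $H_0(\cdot,y)+V_f$ has no jumps. Its Laplacian on $S_t$ is $\delta_y-\nu$ and its $\nu$-mean is zero, so it equals $H(\cdot,y)$. The second claim is Lemma 2.1. ∎

Put $\eta_y=\xi_y+AB\xi_y$. Then
$$\xi_y=\eta_y-AT\eta_y,\tag{4.1}$$
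and Lemma 3.1 gives, for $x\in W_e$,
$$H(x,y)=\varepsilon(x,y)+(\text{a function of }s_h(x))+\eta_{y,h}(x_h)+\eta_{y,\bar h}(x_{\bar h}).\tag{4.2}$$
So $\eta_y$ can be estimated on the surface $S_t$ itself.

## 5. Uniform expansion: Proof of Theorem 1.2

Let $|T|$ be the operator that multiplies $c_{h,n}$ by $|t_h|^n$. Then $T=|T|^{1/2}O|T|^{1/2}$ with $O$ orthogonal, and $\operatorname{tr}|T|\lesssim\sigma$. Put
$$\|f\|_t=\bigl\||T|^{1/2}f\bigr\|,\qquad a_t=-\frac{\Xi[H]}{2g},\qquad a_N=-\frac{\Xi[H_N]}{2g}.$$
Write $W_e(r)=\{|z_h|<r,\ |z_{\bar h}|<r\}$.

### 5.1. Bounds independent of the curve

**Lemma 5.1.**

1. *$|\nabla a_t|\lesssim1$ on the closure of $W_e(R^{1/2})$.*
2. *$\|\xi_y\|_t^2\lesssim\sigma$ for all $y$, and $\|\xi_K\|_t^2\lesssim g^2\sigma$.*
3. *$N_h(\xi_y)\lesssim g$ if $y$ lies in a neck. The numbers $m_h=1+N_h(\xi_K)/g$ satisfy $\sum_h|t_h|m_h^2\lesssim\sigma$.*

*Proof.* Each $x\in W_e(R^{3/4})$ is the center of a flat disc of radius $\min(1,\frac14\log R)$ in $W_e(R)$. By Lemma 2.2, $\mu_t$ has density $\lesssim1$ on $W_e(R^{3/4})$, and there
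$$|\nabla_xH(x,y)|\lesssim1+\frac1{d(x,y)}+\int\frac{d\nu(y')}{d(x,y')}.\tag{5.1}$$
Here $1/d(x,y)$ is read as zero if $y\notin W_e(R)$. We have $\nabla a_t=-\nabla H(\cdot,\mu_t)$, and $\nu$ vanishes on $W_e(R^{3/4})$. This proves (1).

We use the following observation. Suppose $\operatorname{Re}\sum_{n\ge1}(c_nz_h^n+c_n'z_{\bar h}^n)$ has angular derivative at most $1$ in absolute value on both circles $|z_h|=r$ and $|z_{\bar h}|=r$, where $r=R^{1/2}$. Then $|c_nr^n+\overline{c_n't_e^n}\,r^{-n}|\le2$, and symmetrically. As $|t_e|/r^2\le R^{-2}$, it follows that
$$|c_n|,\ |c_n'|\lesssim R^{-n/2}.\tag{5.2}$$

*Coefficients of $\eta_y$.* Define $\varepsilon^+$ like $\varepsilon$, but on the wider annuli $W_e(R^{3/4})$. The angular derivative of $H(\cdot,y)-\varepsilon^+(\cdot,y)$ is harmonic there. By (5.1), its $L^1$-norm on the band $1<|z_h|<R^{3/4}$ is $\lesssim1$. So it is $\lesssim1$ on $|z_h|=R^{1/2}$, and (5.2) applies.

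If $y$ lies in a neck or outside all the wider annuli, (4.2) shows that the coefficients of $\eta_y$ are $\lesssim R^{-n/2}$. If $1<|z_h(y)|<R^{3/4}$, then $\eta_{y,h}$ has the additional term $-\log|1-z/z_h(y)|$, whose coefficients are at most $1$ in modulus. In all cases $\|\eta_y\|_t^2\lesssim\sigma$.

*Coefficients of $\eta_K$.* On the same band, the symmetric function $H(x,y)+\log|z_h(x)-z_h(y)|$ is harmonic in each variable. By (5.1) and the mean value property, its gradient in $x$ is $\lesssim1$ on $|z_h(x)|=R^{1/2}$. Hence the angular derivative of $H(x,x)$ is $\lesssim1$ on this circle. By (1), that of $H(x,K)=-2g\,a_t(x)-H(x,x)$ is $\lesssim g$. So by (5.2) the coefficients of $\eta_K$ are $\lesssim gR^{-n/2}$, and $\|\eta_K\|_t^2\lesssim g^2\sigma$.

Now use (4.1). The inequality $\|AT\eta\|_t\le\|\eta\|_t$ gives (2). Lemma 3.2 gives $\sum_hN_h(AT\eta)^2\lesssim\|\eta\|_t^2$. Together with $\sigma\le3g$, this gives (3). ∎

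### 5.2. Proof of (1)

Put $Q=\sum_{n\ge N}T(AT)^n$. Then $Q=|T|^{1/2}Q'|T|^{1/2}$ with $\|Q'\|\lesssim\tau^N$. By Lemma 5.1,
$$|H-H_N|=|(\xi_x,Q\xi_y)|\lesssim\tau^N\sigma.\tag{5.3}$$
Write $a_t-a_N=\delta=\delta_1+\delta_2$, where
$$\delta_1=V_f,\quad f=-\frac{Q\xi_K}{2g},\qquad \delta_2(x)=-\frac{(\xi_x,Q\xi_x)}{2g}.$$
Lemma 5.1 also gives $|\delta_1|,|\delta_2|\lesssim\tau^N\sigma$. Both functions are smooth up to each side of each seam, because $|T|^{1/2}\xi_x$ is. By (1.2), it remains to bound
$$\mathcal E(a_t)-\mathcal E(a_N)=2\mathcal E(a_t,\delta)-\mathcal E(\delta).$$

*The term $\mathcal E(\delta)$.* We have $f=|T|^{1/2}f'$ with $\|f'\|\lesssim\tau^N\sigma^{1/2}$. So Lemma 3.2 gives $\mathcal E(\delta_1)\lesssim\tau^{2N}\sigma$. Let $(\mathsf e_i)$ be the orthonormal basis of real monomials, with $|T|\mathsf e_i=\lambda_i\mathsf e_i$. The same lemma gives
$$\frac1{2\pi}\int\|\nabla_x\xi_x\|_t^2=\sum_i\lambda_i\,\mathcal E(V_{\mathsf e_i})\le\operatorname{tr}|T|\lesssim\sigma.$$
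Since $|\nabla\delta_2|\lesssim g^{-1}\tau^N\sigma^{1/2}\|\nabla_x\xi_x\|_t$, we get $\mathcal E(\delta_2)\lesssim\tau^{2N}\sigma^2/g^2\lesssim\tau^{2N}\sigma$.

*The term $\mathcal E(a_t,\delta)$.* Apply Green's formula on $Y$ and on the necks. We have $\Delta a_t=\nu-\mu_t$, and $|\nabla a_t|\lesssim1$ on the seams. Therefore
$$|\mathcal E(a_t,\delta)|\lesssim\sup|\delta|+\sum_h\sup_{|z_h|=1}|\text{jump of }\delta|.$$
There are at most $6g$ seams and $|\delta_2|\lesssim\tau^N\sigma/g$. So the jumps of $\delta_2$ contribute $\lesssim\tau^N\sigma$. By (3.2), the jumps of $\delta_1$ are given by $TAf-f=|T|^{1/2}f''$, with $\|f''\|\le2\|f'\|$. By Cauchy–Schwarz they contribute
$$\lesssim\sum_h|t_h|^{1/2}\|f_h''\|\lesssim\tau^N\sigma.\qquad∎$$

### 5.3. Proof of (2)

For $x\in W_e$ write $s=s_h(x)$. Let $\xi_s$ be the mean of $\xi_y$ over the circle through $x$. It is obtained by replacing $D_y$ with $J_{\bar x}$, so it is affine in $s$. Expanding $D_x$ in the definition of $a_0$ gives
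$$a_0(x)=Z_e(s)+\Phi_h(x_h)+\Phi_{\bar h}(x_{\bar h})+X_e(x).$$
Here $Z_e$ is a polynomial of degree at most two, and
$$\Phi_h(q)=-\frac{\xi_K(q)+2\xi_{s_h(q)}(q)+\alpha(q,q)}{2g},\qquad X_e(x)=-\frac{\alpha(x_h,x_{\bar h})}g.$$
Polynomial extension in $s$ defines $Z_e$ and $\Phi_h$ on all of $U_h\setminus\{p_h\}$. The regularized energy is
$$\mathcal E_\Sigma=\mathcal E_Y(a_0)+\sum_e\int_0^{\ell_e}Z_e'(s)^2\,ds+\sum_h\mathcal E_{U_h}(2Z_e+\Phi_h,\Phi_h).\tag{5.4}$$
Each of $H_0|_{Y\times Y}$, $a_0|_Y$, $Z_e$ and $\Phi_h$ is a finite combination of fixed functions with coefficients rational in the lengths. This proves the rationality claim.

By (1), it remains to show that $|\mathcal E(a_0)-\mathcal E_\Sigma|\lesssim\sigma$. This difference equals
$$\sum_e\Bigl(2\mathcal E_{W_e}(\Phi_h,\Phi_{\bar h})+\mathcal E_{W_e}(2Z_e+2\Phi_h+2\Phi_{\bar h}+X_e,X_e)\Bigr)-\sum_h\mathcal E_{U_h(|t_h|)}(2Z_e+\Phi_h,\Phi_h).$$

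By Lemmas 3.2 and 5.1, we can write $\Phi_h=\phi_0+(s/\ell_e)\phi_1+\phi_2$. Here $\phi_0$ and $\phi_1$ are harmonic, vanish at $p_h$, and are $\lesssim m_h$ on $U_h(R^{1/4})$. The function $\phi_2=-\alpha(q,q)/2g$ and its first two derivatives are $\lesssim e^{-2s}/g$. So for $s\ge0$,
$$|\Phi_h|+|\nabla\Phi_h|\lesssim m_h\Bigl(1+\frac s{\ell_e}\Bigr)e^{-s},\qquad |\Delta\Phi_h|\lesssim m_h\Bigl(\frac{e^{-s}}{\ell_e}+e^{-2s}\Bigr).$$
We now bound the three kinds of terms.

- Green's formula gives
$$|\mathcal E_{W_e}(\Phi_h,\Phi_{\bar h})|\lesssim m_hm_{\bar h}\Bigl(|t_e|+\int_0^{\ell_e}e^{s-\ell_e}\Bigl(\frac{e^{-s}}{\ell_e}+e^{-2s}\Bigr)ds\Bigr)\lesssim m_hm_{\bar h}|t_e|.$$
- We have $|\nabla X_e|\lesssim|t_e|$. The only rotation-invariant monomials in $X_e$ are $z_h^nz_{\bar h}^n=t_e^n$ and their conjugates, so $\mathcal E_{W_e}(Z_e,X_e)=0$. The terms containing $X_e$ are therefore $\lesssim(m_h+m_{\bar h})|t_e|+\ell_e|t_e|^2$.
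- The circular mean of $a_0$ differs from $Z_e$ by $\lesssim1$. Also $|a_0-a_t|\lesssim\sigma$ and $|\nabla a_t|\lesssim1$. So $Z_e$ has oscillation $\lesssim g\ell_e$ on $[0,\ell_e]$, whence $|Z_e'(s)|\lesssim gs/\ell_e$ for $s\ge\ell_e$. Only $\phi_2$ pairs non-trivially with $Z_e$. The term over $U_h(|t_h|)$ is therefore $\lesssim m_h^2|t_h|^2$.

The total is $\lesssim\sum_h|t_h|m_h^2\lesssim\sigma$. ∎

### 5.4. Proof of (3)

Take an elliptic curve with two points $p^\pm$ and coordinates $z_\pm$. Write
$$\langle q-p^\pm,p^--p^+\rangle=\operatorname{Re}\sum_{n\ge1}c_n^\pm z_\pm(q)^n.$$
Replacing $z_\pm$ by $z_\pm+\zeta z_\pm^2$ shifts $c_1^\pm$ by $\mp\zeta$. So we can arrange $c_1^+c_1^-\ne0$, and then rescale to obtain disjoint discs of radius $R$.

Let $S_0$ be a chain of $g$ copies, with $p^+$ of each copy glued to $p^-$ of the next. Let $x$ be the free point $p^-$ and $y$ the free point $p^+$. The graph is a tree, and $D_x-D_y$ equals $p^--p^+$ on every copy. For $\xi=\xi_x-\xi_y$, Theorem 4.1 and (5.3) give
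$$(\mathrm g_t-\mathrm g_\Sigma)(x-y,x-y)=(\xi,B\xi)=2\sum_e\operatorname{Re}(t_ec_1^+c_1^-)+O(\tau\sigma),$$
uniformly in $g$. On the left, the difference of the two kernels is continued to the diagonal. Choose the arguments so that $t_ec_1^+c_1^-$ is positive for all $e$. The left side is a signed sum of four values of $\mathrm g_t-\mathrm g_\Sigma$, so (3) follows. ∎

## 6. The constant term: Proof of Theorem 1.3

In this section implied constants may depend on $S_0$ and the coordinates. They involve only the combinatorial graph, $R$, $\rho$ and bounds for $G$, so they are locally bounded in families. Put $\epsilon=1/\min_e\ell_e$ and
$$k_1(x,y)=\mathrm g_\Gamma(\bar x,\bar y)+\varepsilon(x,y)+\langle D_x,D_y\rangle.$$
By Lemma 2.3, the numbers $\langle D_x,p_h\rangle$ are bounded. Also $M^{-1}=O(\epsilon)$ and $\sigma=O(\epsilon)$. So Theorem 4.1 and (5.3) give a function $f$ with
$$\mathrm g_t(x,y)=k_1(x,y)+f(x)+f(y)+O(\epsilon).\tag{6.1}$$
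We determine $f$ up to a constant, and then the constant. By Lemma 2.3, $b$ is continuous, bounded, and quadratic on each edge, so its slopes on $e$ are $O(1/\ell_e)$.

**Lemma 6.1.** *We have $\Xi[k_1](x)=-2g\,b(\bar x)+c+O(\epsilon)$, with $c$ independent of $x$.*

*Proof.* Put $\Pi=\sum_hp_h$ and $\mathfrak q(D)=\langle D,D+K-\Pi\rangle$. For $x\in Y$, the value $\langle x,x\rangle$ is regularized using $\rho$.

The curvature measure of the singular metric $\rho$ on $\widetilde S$ is $K-\Pi$. Changing the metric changes $\Xi[G]$ only by a constant on each component. So by Lemma 2.1, $G(x,x)+G(x,K-\Pi)$ is a constant $\mathfrak q_v$ on $C_v$. On $U_h$ the logarithmic terms cancel, and we obtain $\mathfrak q(x)=\mathfrak q_v$ for every $x\in C_v$, including the $p_h$. Consequently, if $\sum n_i=1$ and $q_i\in C_v$, then
$$\mathfrak q\Bigl(\sum_i n_iq_i\Bigr)=\mathfrak q_v-\frac12\sum_{i,j}n_in_j\langle q_i-q_j,q_i-q_j\rangle.\tag{6.2}$$

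Put $J^*=\sum_hj_h(v(h))p_h$ and $\Theta_u=J_u-J^*=\sum_h\theta_h(u)p_h$. Lemma 2.3 gives $D_K=K-\Pi-2J^*$. The term $\varepsilon$ contributes zero to $\Xi[k_1]$, and $\mathrm g_\Gamma$ contributes a constant by (2.1). Hence
$$\Xi[k_1](x)=\mathfrak q(D_x-J^*)+\text{const}.$$
The divisor $D_x-J^*$ has degree one on each component. For $x\in Y\cap C_v$ it equals $x+\Theta_v$, and $\Theta_v$ vanishes on $C_v$. So (6.2) gives $\mathfrak q(D_x-J^*)=\sum_{v'}\mathfrak q_{v'}-2g\,b_0(\bar x)$.

For $x\in W_e$, put $d=x_h-p_h$, $d'=x_{\bar h}-p_{\bar h}$ and $\Theta=\Theta_{\bar x}$. Since $\mathfrak q(x_h)=\mathfrak q(p_h)$, and likewise for $\bar h$,
$$\mathfrak q(\Theta+d+d')=\mathfrak q(\Theta)+2\langle\Theta-p_h,d\rangle+2\langle\Theta-p_{\bar h},d'\rangle+2\langle d,d'\rangle.$$
The first term is again $\sum_{v'}\mathfrak q_{v'}-2g\,b_0(\bar x)$. By Lemma 2.3, the coefficients of $\Theta-p_h$ on $C_{v(h)}$ are $O(s_h/\ell_e)$, while $\langle p_{h'},d\rangle=O(e^{-s_h})$. So the second term is $O(\epsilon)$, and so is the third by symmetry. The last is $O(|t_e|)$. ∎

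Apply $\Xi$ to (6.1). The function $\Xi[\mathrm g_t]$ is constant, and $f(x)+f(y)$ contributes $2gf(x)$ plus a constant. So for some number $c_t$,
$$\mathrm g_t(x,y)=k_1(x,y)+b(\bar x)+b(\bar y)+c_t+O(\epsilon).\tag{6.3}$$

Let $\hat C_v=C_v\setminus\bigcup_h\{|z_h|\le|t_h|^{1/2}\}$, viewed inside $S_t$. Let $\hat\mu_v$ be the restriction of $\mu_v$ to $\hat C_v$, rescaled to mass one. Define a probability measure $\hat\mu$ on $S_t$ from $\mu_\Gamma$ by replacing each $\delta_v$ with $\hat\mu_v$ and spreading the edge parts uniformly around the necks.

**Lemma 6.2.** *We have $k_1(x,\hat\mu)=O(\epsilon)$ uniformly in $x$, and $\int b(\bar y)\,d\hat\mu(y)=O(\epsilon)$.*

*Proof.* Consider the circle in $W_e$ above a point $u$. On it, $\varepsilon(x,\cdot)$ has mean zero. Since $\langle D_x,\cdot\rangle$ has bounded Laplacian on $U_h$, the mean of $\langle D_x,y_h-p_h\rangle$ is $O(e^{-2s_h})$. So the mean of $k_1(x,\cdot)$ is
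$$\mathrm g_\Gamma(\bar x,u)+\langle D_x,J_u\rangle+O(e^{-2s_h}+e^{-2s_{\bar h}}).$$
The density of $\mu_\Gamma$ on $e$ is at most $1/\ell_e$, so the error integrates to $O(\epsilon)$.

Now let $y\in\hat C_v\cap U_h$ and $s=s_h(y)$. Put $n=\max(s-s_h(x),0)$ if $x\in W_e$, and $n=0$ otherwise. By (2.2), Lemma 2.3 and the definition of $\langle\cdot,\cdot\rangle$,
$$\begin{aligned}\mathrm g_\Gamma(\bar x,\bar y)&=\mathrm g_\Gamma(\bar x,v)+j_h(\bar x)s-n+O(\epsilon s^2),\\ \langle D_x,y_h\rangle&=G(D_x,y)-j_h(\bar x)s+n-\varepsilon(x,y),\\ \langle D_x,D_y-y_h\rangle&=\langle D_x,J_v\rangle+O(\epsilon s+|t_e|^{1/2}).\end{aligned}$$
Adding these gives
$$k_1(x,y)=\mathrm g_\Gamma(\bar x,v)+\langle D_x,J_v\rangle+G(D_x,y)+O\bigl(\epsilon(1+s^2)\bigr).$$
The same formula holds without error on $Y\cap C_v$. The function $s^2$ is $\mu_v$-integrable. Also $G(D_x,\mu_v)=0$, and the removed discs contribute $O(\ell_e|t_e|)$ to this integral. Altogether,
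$$k_1(x,\hat\mu)=\int\bigl(\mathrm g_\Gamma(\bar x,u)+\langle D_x,J_u\rangle\bigr)\,d\mu_\Gamma(u)+O(\epsilon).$$
The integral vanishes by the normalization of $\mathrm g_\Gamma$ and Lemma 2.3. The claim on $b$ follows from $\int b\,d\mu_\Gamma=0$ and $b(\bar y)=b(v)+O(\epsilon s)$. ∎

*Proof of Theorem 1.3.* Put $F=\mathrm g_t(\cdot,\hat\mu)$, and view $b$ as a Lipschitz function on $S_t$. By (6.3) and Lemma 6.2, $F=b+c_t+O(\epsilon)$. We have $\Delta F=\hat\mu-\mu_t$ and $\int F\,d\mu_t=0$. So on the one hand,
$$\mathcal E(F)=\int F\,d\hat\mu=c_t+O(\epsilon).$$
On the other hand, $\Delta F$ has mass zero and total variation at most $2$, so
$$\mathcal E(F)=\int b\,\Delta F+O(\epsilon)=\mathcal E(b,F)+O(\epsilon)\le\tfrac12\mathcal E(F)+\tfrac12\mathcal E(b)+O(\epsilon).$$
Since $\mathcal E(b)=O(\epsilon)$, we get $\mathcal E(F)=O(\epsilon)$. Hence $c_t=O(\epsilon)$, and (6.3) is the stated formula.

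Suppose $\Gamma$ has a cycle. Then there are $x,y\in Y$ on one component with $w=w(x-y)\ne0$. Evaluated on $(x-y,x-y)$, the error equals $-w^{\mathsf T}M^{-1}w+O(\sigma)$. When all lengths are equal, this has exact order $\epsilon$. ∎

## 7. Layered expansion: Proof of Theorem 1.4

Integration by parts gives
$$\mathrm g_\Gamma(u,u')=\int_\Gamma i_u\,i_{u'}\,ds=\sum_jL_j\,\mathrm g_j(u,u').$$
Near $\mathbf s$, the length $\min_e\ell_e$ is comparable to $L_r$. So (1) follows from Theorem 1.3.

For (2), put $q_j=L_{j+1}/L_j$. Up to a common factor, the weight of a spanning tree is
$$\prod_{e\notin\mathcal T}l_e\,\prod_{j<r}q_j^{\,n_j(\mathcal T)},$$
where $n_j(\mathcal T)$ counts the edges of $\pi_{j+1}\cup\dots\cup\pi_r$ outside $\mathcal T$. A tree built greedily from $\pi_r$, then $\pi_{r-1}$, and so on, minimizes all the $n_j$ at once. Divide all weights by its monomial in the $q_j$. Then $\mathbb P(\mathcal T)$ becomes a rational function of $(l,q)$ whose denominator is positive at $(l^0,0)$.

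By Lemma 2.3, the quantities $\mu_\Gamma$, $i_u$, $J_u$, $\mathrm g_j$ and $b$ are polynomials in $l$ and the $\mathbb P(\mathcal T)$ with bounded coefficients. This proves convergence at the stated rate.

The equation for the source of $i_u$ passes to the limit. A cycle of the $j$-th graded minor lifts to a cycle supported on $\pi_j\cup\dots\cup\pi_r$, along which $i_u$ has integral zero. Dividing by $L_j$ and passing to the limit shows that the limit current is exact on that minor.

Two currents with these properties differ by a cycle. On the first layer where this cycle is non-zero, it would be both a cycle of the minor and exact, which is impossible. This proves uniqueness. ∎

**Remark 7.1.** By [AN22, §§11, 19 and 25.1], the canonical hybrid Green function is the hybrid height pairing of $\delta_x-\mu^{\mathrm{can}}$ with $\delta_y-\mu^{\mathrm{can}}$. That pairing is computed from the currents characterized in Theorem 1.4(2). So its $j$-th component is the limit of $\mathrm g_j$, and on $Y\times Y$ its complex component is the limit of $\langle D_x,D_y\rangle$. In (1.1), the term $b(\bar x)+b(\bar y)$ is hidden inside the products $L_j\hat{\mathrm g}_{t,j}$.

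**Example 7.2.** Join two elliptic curves at two nodes, with layers $\pi_1=\{e_1\}$ and $\pi_2=\{e_2\}$. Take distinct points $x,x'\in Y$ on the first curve and $y,y'\in Y$ on the second. By Theorem 1.3,
$$\mathrm g_t(x-y,x'-y')=\frac{\ell_1\ell_2}{\ell_1+\ell_2}+O(1).$$
On these divisors the main terms of (1.1) reduce to the hybrid height pairing, whatever the measure, and they give $\ell_2+O(1)$. The discrepancy $\ell_2^2/(\ell_1+\ell_2)$ is unbounded for $\ell_1=\ell_2^{3/2}\to\infty$, although this family converges in the hybrid topology. So tameness can be removed only by changing the coefficients, as Theorem 1.4 does.

## References

- [AN22] O. Amini and N. Nicolussi, *Moduli of hybrid curves II: Tropical and hybrid Laplacians*, arXiv:2203.12785v1.
- [Ara74] S. Arakelov, *Intersection theory of divisors on an arithmetic surface*, Math. USSR Izv. 8 (1974), 1167–1180.
- [Bol98] B. Bollobás, *Modern graph theory*, Springer, 1998.
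- [DGP19] E. D'Hoker, M. B. Green and B. Pioline, *Higher genus modular graph functions, string invariants, and their exact asymptotics*, Comm. Math. Phys. 366 (2019), 927–979.
- [dJ19] R. de Jong, *Faltings delta-invariant and semistable degeneration*, J. Differential Geom. 111 (2019), 241–301.
- [Fal21] G. Faltings, *Arakelov geometry on degenerating curves*, J. Reine Angew. Math. 771 (2021), 65–84.
- [GKN17] S. Grushevsky, I. Krichever and C. Norton, *Real-normalized differentials: limits on stable curves*, arXiv:1703.07806.
- [HK14] J. H. Hubbard and S. Koch, *An analytic construction of the Deligne–Mumford compactification of the moduli space of curves*, J. Differential Geom. 98 (2014), 261–313.
- [HN17] X. Hu and C. Norton, *General variational formulas for Abelian differentials*, arXiv:1706.05366.
- [SS54] M. Schiffer and D. C. Spencer, *Functionals of finite Riemann surfaces*, Princeton University Press, 1954.
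- [SS21] E. Schippers and W. Staubach, *A scattering theory of harmonic one-forms on Riemann surfaces*, arXiv:2112.00835.
- [Wen91] R. Wentworth, *The asymptotics of the Arakelov–Green's function and Faltings' delta invariant*, Comm. Math. Phys. 137 (1991), 427–459.
- [Yam80] A. Yamada, *Precise variational formulas for abelian differentials*, Kodai Math. J. 3 (1980), 114–143.
- [Zha93] S. Zhang, *Admissible pairing on a curve*, Invent. Math. 112 (1993), 171–193.
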